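\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
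\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Two factors suffice in a large space of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field and $V$ be a linear subspace of $\Mat_n(\K)$ with codimension less than $n-1$.
De Seguins Pazzis proved that every matrix is a product of elements of $V$, and left open whether two factors always suffice.
We prove that they do when $\K$ has at least $16$ elements, when it has more than $n$ elements, and over every field when $n\geq 50$.
Only finitely many pairs $(\K,n)$ remain undecided.
Over an arbitrary field, we also show that every matrix is the product of an element of $V$ and an element of $W$ whenever $\codim V+\codim W<n$.
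Both bounds on the codimension are optimal.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $n\geq 2$ is an integer.
We write $\Mat_{p,q}(\K)$ for the space of $p\times q$ matrices over $\K$, $\Mat_n(\K)$ for the algebra of square matrices of size $n$, and $E_{i,j}$ for the matrix units.
Orthogonality always refers to the form $(A,B)\mapsto\tr(AB)$.
The letters $\calU,\calV,\calW$ stand for non-empty affine subspaces, and $U,V,W$ for their translation vector spaces.

\begin{Not}
We set $\calV\cdot\calW:=\{AB\mid A\in\calV,\ B\in\calW\}$ and $\calV^{(2)}:=\calV\cdot\calV$.
These are sets of products; no linear span is taken.
\end{Not}

A proper subalgebra of $\Mat_n(\K)$ has codimension at least $n-1$, so a linear subspace $V$ with $\codim V<n-1$ generates $\Mat_n(\K)$ as an algebra.
In \cite{dSP}, de Seguins Pazzis showed that $V^{(2)}$ then spans $\Mat_n(\K)$, that $V$ generates $\Mat_n(\K)$ as a semigroup, and that $V^{(2)}=\Mat_n(\K)$ if $V$ is a hyperplane and $n\geq3$.
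All three results would follow from the equality $V^{(2)}=\Mat_n(\K)$ for every $V$ with $\codim V<n-1$, to which he reported having found no counterexample.
To our knowledge, this equality had not been established beyond codimension $1$.
Other work on products of matrix spaces is mostly concerned with linear spans \cite{DMR}, or with structured or generic spaces of real or complex matrices \cite{Huhtanen,JuKim,Ye}.

We prove the equality under the following assumption, which holds for every infinite field:
\begin{equation}\tag{H}\label{H}
\#\K>n,\quad\text{or}\quad\#\K\geq16,\quad\text{or}\quad n\geq50.
\end{equation}

\begin{theo}\label{main}
Assume \eqref{H}. If $V$ is a linear subspace of $\Mat_n(\K)$ with $\codim V<n-1$, then $V^{(2)}=\Mat_n(\K)$.
\end{theo}

\noindent The bound is optimal, because the stabilizer of a line is a subalgebra of codimension $n-1$.

\begin{theo}\label{affine}
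Assume \eqref{H}. If $\calV$ is an affine subspace of $\Mat_n(\K)$ with $\codim\calV<n-1$, then $\GL_n(\K)\subset\calV^{(2)}$.
\end{theo}

\noindent Singular matrices must be excluded here. Indeed, if $AB=\Diag(0,1,\dots,1)$ and both factors had entry $1$ at the $(1,1)$ spot, then $A$ would be surjective and $B$ injective.

The next result needs no assumption on the field. It was obtained in \cite{dSP} for two hyperplanes, and in general for the linear span of $V\cdot W$.

\begin{theo}\label{two}
If $\calV$ and $\calW$ are affine subspaces of $\Mat_n(\K)$ with $\codim\calV+\codim\calW<n$, then $\GL_n(\K)\subset\calV\cdot\calW$.
If they are linear subspaces, then $\calV\cdot\calW=\Mat_n(\K)$.
\end{theo}

\noindent This bound is also optimal \cite{dSP}: the product $AB$ vanishes at the $(1,1)$ spot if the first row of $A$ starts with $p$ zeros and the first column of $B$ ends with $n-p$ zeros.
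That example comes from rank $1$ matrices in $V^\bot$ and $W^\bot$.
If matrices of small rank are forbidden there, the codimensions may be much larger.

\begin{theo}\label{transitive}
Let $1\leq m\leq n/2$, and let $\calV,\calW$ be affine subspaces of $\Mat_n(\K)$ such that all non-zero matrices of $V^\bot\cup W^\bot$ have rank at least $m$.
Set $c:=\codim\calV+\codim\calW$.
Assume that $\K$ is algebraically closed and $c\leq m(n-m)$, or that $\K=\F_q$ and $(q-1)\,q^{m(n-m)-c}\geq4m$.
Then $\GL_n(\K)\subset\calV\cdot\calW$.
\end{theo}

\noindent The rank condition means that $V$ and $W$ are $(m-1)$-transitive in the sense of \cite{DMR}.

We have not been able to remove \eqref{H} from Theorems \ref{main} and \ref{affine}.
In view of Theorem \ref{two}, every remaining case satisfies $\#\K\leq13$, $\#\K\leq n\leq49$ and $n/2\leq\codim V\leq n-2$.

Section \ref{large} proves Theorems \ref{main} and \ref{affine} when $\#\K>n$.
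Section \ref{arbitrary} proves Theorem \ref{two}, and deals with the case in which $V^\bot$ contains a large space of matrices of rank at most $1$.
Section \ref{finite} completes the proofs for finite fields and establishes Theorem \ref{transitive}.

\section{The case of a large field}\label{large}

\subsection{From products to inverses}

\begin{Def}
A pair $(\calV,\calW)$ is \emph{solvable} if some non-singular $P\in\calV$ satisfies $P^{-1}\in\calW$.
\end{Def}

\noindent This property is unaffected by swapping the two spaces, or by transposing both.
As in the treatment of hyperplanes in \cite{dSP}, it governs factorizations.

\begin{lemme}\label{inverse}
Let $M\in\Mat_n(\K)$ and let $\calU,\calV$ be affine subspaces. Assume that $M$ is non-singular or that $\calU$ is linear.
Then $\calW:=\{Q\mid QM\in\calU\}$ is an affine subspace with $W^\bot=MU^\bot$, and $M\in\calV\cdot\calU$ if $(\calV,\calW)$ is solvable.
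\end{lemme}

\begin{proof}
The assumption makes $\calW$ non-empty, and $W=\{Q\mid QM\in U\}$.
The identity $\tr(AQM)=\tr(MAQ)$ gives $W=(MU^\bot)^\bot$. Finally, $M=P\,(P^{-1}M)$.
\end{proof}

\noindent \emph{Whenever a pair $(\calV,\calW)$ is under consideration, we write $\calA:=V^\bot$ and $\calB:=W^\bot$.}
By the lemma, the next proposition yields Theorems \ref{main} and \ref{affine} when $\#\K>n$.

\begin{prop}\label{largefield}
Assume that $\#\K>n$, that $\dim\calA\leq n-2$, and that $\calB=M\calA$ for some $M\in\Mat_n(\K)$. Then $(\calV,\calW)$ is solvable.
\end{prop}

We will look for $P$ in a family of block-triangular matrices on which both $P$ and $P^{-1}$ depend affinely on the off-diagonal block.
The point is to fit the equations of $\calV$ and those of $\calW$ into disjoint parts of that block.

\subsection{Patterns of a space of matrices}

Given matrices $C_1,\dots,C_c$ and a set $I$ of $c$ spots, let $\Delta_I(C_1,\dots,C_c)$ be the determinant of the $c\times c$ array of their entries at those spots (it is defined up to sign).

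\begin{Def}
Let $\calA$ be a linear subspace of $\Mat_n(\K)$ with basis $(A_1,\dots,A_c)$.
A set $I$ of $c$ spots is a \emph{pattern} of $\calA$ if $\Delta_I(gA_1h,\dots,gA_ch)$ is a non-zero polynomial in the entries of the $n\times n$ matrices $g$ and $h$.
\end{Def}

\noindent Permuting rows and columns turns a pattern into a pattern.
A \emph{Young diagram} is a set $\lambda=\{(i,j)\mid 1\leq j\leq\lambda_i\}$, where $\lambda_1\geq\lambda_2\geq\cdots$.
The next lemma is the basic argument of algebraic shifting \cite{Kalai}, in its bipartite form \cite{BN}.

\begin{lemme}\label{young}
Every linear subspace of $\Mat_n(\K)$ has a Young diagram among its patterns.
\end{lemme}

\begin{proof}
Take indeterminates as the entries of $g$ and $h$, and let $\mathbb{L}$ be the field they generate over $\K$.
The vectors $\ell_{i,j}:=\bigl((gA_sh)_{i,j}\bigr)_{1\leq s\leq c}$ span $\mathbb{L}^c$.
Let $\lambda$ be the set of all $(i,j)$ for which $\ell_{i,j}$ is not a linear combination of its predecessors in the lexicographic order. This is a pattern.

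If $(i,j)\notin\lambda$, then $\ell_{i,j}$ is a linear combination of the $\ell_{i',j'}$ with $i'<i$ and of the $\ell_{i,j'}$ with $j'<j$.
Applying the automorphism of $\mathbb{L}$ that exchanges columns $j$ and $j+1$ of $h$ gives $(i,j+1)\notin\lambda$.
Exchanging rows $i$ and $i+1$ of $g$ gives $(i+1,j)\notin\lambda$.
Hence $\lambda$ is a Young diagram.
\end{proof}

\begin{lemme}\label{common}
Let $\calA$ be a linear subspace of $\Mat_n(\K)$ and $M\in\Mat_n(\K)$.
There is a linear subspace $\calB'\supset M\calA$ such that $\dim\calB'=\dim\calA$ and every pattern of $\calB'$ is a pattern of $\calA$.
\end{lemme}

\begin{proof}
Choose $M'$ whose kernel and image are respectively complementary to those of $M$. Then $M+tM'$ is non-singular for every non-zero $t$ in the algebraic closure $\overline{\K}$.
Choose a basis $(A_1,\dots,A_c)$ of $\calA$ in which $A_{e+1},\dots,A_c$ form a basis of $\{A\in\calA\mid MA=0\}$, and set
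$$B_s(t):=(M+tM')A_s\quad(s\leq e),\qquad B_s(t):=M'A_s\quad(s>e).$$
The matrices $B_s(0)$ are linearly independent, because $M'$ is injective on $\Ker M$ and $\im M\cap\im M'=\{0\}$. Let $\calB'$ be their span.

If $I$ is a pattern of $\calB'$, the polynomial $\Delta_I(gB_1(t)h,\dots,gB_c(t)h)$ in $(g,h)$ is non-zero for $t=0$, hence also for some $t\in\overline{\K}\setminus\{0\}$.
For this $t$, each $B_s(t)$ is a non-zero multiple of $(M+tM')A_s$. A change of the variable $g$ shows that $I$ is a pattern of $\calA$.
\end{proof}

\subsection{Fitting two diagrams into a rectangle}

\begin{prop}\label{rectangle}
Assume that $\#\K>n$, and write $n=m+k$ with $m,k\geq1$.
Let $\lambda$ and $\mu$ be Young diagrams with at most $m$ rows that are patterns of $\calA$ and $\calB$ respectively.
If $\lambda_i+\mu_{m+1-i}\leq k$ for all $1\leq i\leq m$, then $(\calV,\calW)$ is solvable.
\end{prop}

\begin{proof}
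Let $\pi(C)\in\Mat_{m,k}(\K)$ denote the lower-left block of a matrix $C$.
The diagram $\lambda$ and the set $\mu^*:=\{(m+1-i,k+1-j)\mid(i,j)\in\mu\}$ are disjoint sets of spots of that block.
Fix bases $(A_s)$ of $\calA$ and $(B_s)$ of $\calB$. For non-singular $g,h$, put
$$S_s:=\pi(h^{-1}A_sg)\quad\text{and}\quad T_s:=\pi(g^{-1}B_sh).$$

\emph{Step 1: there are $g,h\in\SL_n(\K)$ such that $\Delta_\lambda\bigl((S_s)\bigr)\,\Delta_{\mu^*}\bigl((T_s)\bigr)\neq0$.}

Both factors are non-zero rational functions of $(g,h)$, homogeneous in $g$ and in $h$. Their product is therefore non-zero at some point of $\SL_n(\overline{\K})^2$.
Write both components of this point as products of transvections $I_n+tE_{i,j}$, and replace the parameters $t$ with independent indeterminates.
This gives a non-zero polynomial over $\K$.

Consider a parameter $t$ that occurs in $g$. Both $g$ and $g^{-1}$ are affine in $t$, with a coefficient of rank $1$.
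The coefficients of $t$ in the matrices $S_s$ thus have all their rows proportional to one fixed row, so they span a space of dimension at most $m$.
Likewise, the coefficients of $t$ in the $T_s$ span a space of dimension at most $k$.
Our polynomial therefore has degree at most $m+k=n$ in $t$. The same holds for the parameters of $h$.
Since $\#\K>n$, it takes a non-zero value over $\K$.

\emph{Step 2: there are non-singular diagonal matrices $D\in\Mat_k(\K)$ and $D'\in\Mat_m(\K)$ such that the matrices $D'S_sD$ and $T_s$, taken together, are linearly independent.}

Let $d_j$ and $d'_i$ be the diagonal entries of $D$ and $D'$. By Laplace expansion, the determinant $\Delta_{\lambda\cup\mu^*}$ of this family equals
$$\sum_{I\subset\lambda\cup\mu^*,\ \#I=\#\lambda}\pm\,\Delta_I\bigl((S_s)\bigr)\,\Delta_{(\lambda\cup\mu^*)\setminus I}\bigl((T_s)\bigr)\prod_{(i,j)\in I}d'_id_j.$$
Among the sets having $\lambda_i$ spots in row $i$ for all $i$, the diagram $\lambda$ is the only one that minimizes the sum of the column indices.
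Hence no other $I$ produces the same monomial as $\lambda$, and this polynomial is non-zero by Step 1.
Its degree in each variable is at most $n-1$, so it takes a non-zero value on $(\K\setminus\{0\})^n$.

\emph{Step 3.} For $N\in\Mat_{k,m}(\K)$, set
$$P:=g\begin{bmatrix}D&N\\0&D'\end{bmatrix}h^{-1},\quad\text{so that}\quad
P^{-1}=h\begin{bmatrix}D^{-1}&-D^{-1}ND'^{-1}\\0&D'^{-1}\end{bmatrix}g^{-1}.$$
The quantities $\tr(A_sP)$ and $\tr(B_sP^{-1})$ are affine functions of $N$, with respective linear parts $\tr(S_sN)$ and $-\tr(D'^{-1}T_sD^{-1}N)$.
By Step 2 these linear forms are independent, so all the quantities can be prescribed at will.
In particular, some $N$ gives $P\in\calV$ and $P^{-1}\in\calW$.
\end{proof}

\subsection{Proof of Proposition \ref{largefield}}

We may assume that $\calA\neq\{0\}$, so that $n\geq3$.
Shrinking $\calW$, we replace $\calB$ with the space $\calB'$ of Lemma \ref{common}.
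By Lemma \ref{young}, some Young diagram $\lambda$ is then a pattern of both $\calA$ and $\calB$, and $\#\lambda\leq n-2$.
Let $m$ be its number of non-empty rows if this number is at least $2$, and let $m:=2$ otherwise.

If $i\neq i'$ are at most $m$, the other $m-2$ rows are non-empty, whence
$$\lambda_i+\lambda_{i'}\leq(n-2)-(m-2)=n-m.$$
This gives $\lambda_i+\lambda_{m+1-i}\leq n-m$ when $i\neq m+1-i$.
If $i=m+1-i$, then $i\geq2$ and $2\lambda_i\leq\lambda_1+\lambda_i\leq n-m$.
Proposition \ref{rectangle} applies. \qed

\section{An induction over an arbitrary field}\label{arbitrary}

\subsection{Removing one dimension}

It is convenient here to use operators. Let $X$ and $Y$ be vector spaces of dimension $n$ (we allow $n=1$), and let $\calV\subset\Hom(X,Y)$ and $\calW\subset\Hom(Y,X)$ be affine subspaces.
Thus $\calA\subset\Hom(Y,X)$ and $\calB\subset\Hom(X,Y)$. For non-zero $x\in X$, set
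$$\calA_x:=\{A\in\calA\mid\im A\subset\K x\}.$$
By duality, the affine space $\calV x=\{Px\mid P\in\calV\}$ has dimension $n-\dim\calA_x$.
Let $R(\calA)$ be the sum of the images of the rank $1$ elements of $\calA$.
Then $\dim R(\calA)\leq\dim\calA$, and $\calV x=Y$ whenever $x\notin R(\calA)$.
We use the same notation for $\calB$.

The inverse of a block-triangular matrix is exploited in \cite{dSP} and \cite{dSPclass} for related purposes.
To turn this into an induction, we carry along a transversality condition.

\begin{Def}
A \emph{system} is a quadruple $(\calV,\calW,S,T)$, where $S\subset X$ and $T\subset Y$ are linear subspaces.
A \emph{solution} is an isomorphism $P\in\calV$ such that $P^{-1}\in\calW$ and $P(S)\cap T=\{0\}$.
The \emph{weights} of the system are $v:=\codim\calV+\dim S$ and $w:=\codim\calW+\dim T$.
\end{Def}

Let $x\in X$ and $y\in Y$ be non-zero vectors such that
\begin{equation}\label{admissible}
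y\in\calV x,\qquad x\in\calW y,\qquad(x,y)\notin S\times T.
\end{equation}
Bars denote images in $X/\K x$ and $Y/\K y$.
Let $\calV'$ consist of the operators $X/\K x\to Y/\K y$ induced by those $P\in\calV$ with $Px=y$, and define $\calW'$ symmetrically.
Set $S':=\overline{S}+\overline{\calA y}$ and $T':=\overline{T}+\overline{\calB x}$.
We call $(\calV',\calW',S',T')$ the \emph{reduced system} at $(x,y)$.

\begin{lemme}\label{reduction}
\begin{enumerate}[(a)]
\item If the reduced system has a solution, so has the initial one.
\item One has $\codim\calW'=\codim\calW-\dim\calB_y-\dim\overline{\calB x}$, and hence $w'\leq w-\dim\calB_y-\one_{y\in T}$.
Symmetrically, $v'\leq v-\dim\calA_x-\one_{x\in S}$.
\item The space $\calB':=W'^\bot$ consists of the operators induced by those $B\in\calB$ for which $Bx\in\K y$.
\end{enumerate}
\end{lemme}

\begin{proof}
(a) Let $P'$ be a solution of the reduced system, induced by $P_0\in\calV$ with $P_0x=y$.
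The operators that map $x$ to $y$ and induce $P'$ are the $P_\varphi:=P_0+y\varphi$, where $\varphi$ is a linear form on $X/\K x$.
They are invertible, with $P_\varphi^{-1}=P_0^{-1}-x\,\varphi P_0^{-1}$.

We have $P_\varphi\in\calV$ if and only if $\varphi$ vanishes on $\overline{\calA y}$.
Since $P'^{-1}\in\calW'$, some $\varphi_1$ satisfies $P_{\varphi_1}^{-1}\in\calW$.
Then $P_\varphi^{-1}\in\calW$ if and only if $\varphi$ agrees with $\varphi_1$ on $P'^{-1}(\overline{\calB x})$.
These two subspaces intersect trivially, so some $\varphi$ meets both conditions.
Finally, if $z\in S$ and $P_\varphi z\in T$, then $\overline z=0$, and the last part of \eqref{admissible} forces $z=0$.

(b) The space $\{Q\in W\mid Qy=0\}$ has codimension $\codim W-\dim\calB_y$ among the operators that vanish at $y$.
The kernel of the map $Q\mapsto Q'$ on these operators consists of the $x\psi$ with $\psi\in(Y/\K y)^*$.
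Such an operator lies in $W$ exactly when $\psi$ vanishes on $\overline{\calB x}$. The formula follows from the rank theorem.

(c) These induced operators are orthogonal to $W'$, and by (b) they form a space of dimension $\codim\calW'$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

By Lemma \ref{inverse}, Theorem \ref{two} follows from the case $S=T=\{0\}$ of the next result.

\begin{prop}\label{greedy}
Every system with $v+w\leq n$ and $\codim\calV+\codim\calW<n$ has a solution.
\end{prop}

\begin{proof}
We use induction on $n$. Set $c:=\codim\calV+\codim\calW$. The case $c=0$ is obvious, and it includes the case $n=1$. Let $c\geq1$.

Assume first that $S$ and $T$ are both non-zero, so that $c\leq n-2$. Choose $x\in S\setminus\{0\}$. Since
$$\dim\calV x\geq n-\codim\calV>w\geq\dim\bigl(T+R(\calB)\bigr),$$
there is $y\in\calV x$ outside $T+R(\calB)$.
Then \eqref{admissible} holds, and $v'+w'\leq n-1$. The reduced system has total codimension at most $n-2$, so the induction hypothesis applies.

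Assume now that $S$ or $T$ is zero. The transversality condition is then void.
If $c\leq n-2$, we replace $S$ and $T$ with arbitrary lines and use the first case.
Otherwise $c=n-1$. We take $S=T=\{0\}$ and assume by symmetry that $\calB\neq\{0\}$.
Choose a non-zero $B\in\calB$ of minimal rank, and a vector $x$ with $Bx\neq0$.
Either $Bx\in R(\calB)$ or $R(\calB)=\{0\}$, so
$$\dim\bigl(R(\calB)+\K Bx\bigr)\leq\codim\calW<n-\codim\calV\leq\dim\calV x.$$
Choose $y\in\calV x$ outside $R(\calB)+\K Bx$.
Then \eqref{admissible} holds and $\overline{\calB x}\neq\{0\}$.
The reduced system has $v'+w'\leq n-1$ and total codimension at most $n-2$, and we conclude as before.
\end{proof}

\begin{lemme}\label{discount}
A system has a solution if some non-zero $u\in Y$ satisfies
$$v+\dim\calB_u<n\quad\text{and}\quad v+w-\dim\calB_u-\one_{u\in T}\leq n-2.$$
\end{lemme}

\begin{proof}
We have $\dim\calW u>v\geq\dim(S+R(\calA))$, so we may choose $z\in\calW u$ outside $S+R(\calA)$.
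The reduced system at $(z,u)$ satisfies $v'+w'\leq n-2$, and Proposition \ref{greedy} applies to it.
\end{proof}

\subsection{When the orthogonal space has a large block}

\begin{Def}
A \emph{column block} of a space of operators $\calA$ is a non-zero subspace of the form $\calA_x$.
A \emph{row block} is a non-zero subspace of the form $\{A\in\calA\mid H\subset\Ker A\}$, where $H$ is a hyperplane.
\end{Def}

\noindent Transposition exchanges the two types of blocks.

\begin{prop}\label{heavyinv}
Assume that $\dim\calA\leq n-2$ and $\dim\calB\leq n-2$, and that $\calA$ and $\calB$ have blocks of the same type and of the same dimension $h\geq(n-1)/2$.
Then $(\calV,\calW)$ is solvable.
\end{prop}

\begin{proof}
After transposing, we may assume that the blocks are $\calA_x$ and $\calB_u$.
Composing the elements of $\calB$ with the projection $Y\to Y/\K u$ gives a space $\widetilde\calB$ of dimension at most $n-2-h$.
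The inverse image of $R(\widetilde\calB)$ in $Y$ has dimension at most $n-1-h<\dim\calV x$. Choose $y\in\calV x$ outside it.
Then $y\notin\K u$, and
\begin{equation}\label{onlyu}
\text{every $B\in\calB$ with $\im B\subset\K u+\K y$ belongs to $\calB_u$.}
\end{equation}
In particular $\calB_y=\{0\}$, so $x\in\calW y$.

Reduce $(\calV,\calW,\{0\},\{0\})$ at $(x,y)$. We obtain $v'\leq n-2-h$ and $w'\leq n-2$.
By \eqref{onlyu} and Lemma \ref{reduction}(c), the space $\calB'_{\overline u}$ is isomorphic to $\{B\in\calB_u\mid Bx=0\}$.
Its dimension is thus $h$ or $h-1$, and in the second case $u\in\calB x$, so that $\overline u\in T'$. Therefore
$$v'+\dim\calB'_{\overline u}<n-1\quad\text{and}\quad v'+w'-\dim\calB'_{\overline u}-\one_{\overline u\in T'}\leq2(n-2-h)\leq n-3.$$
Lemma \ref{discount} applies to the reduced system.
\end{proof}

For singular matrices we need two further invariants of a subspace $\calA$ of $\Mat_n(\K)$:
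$$a:=\max_{\varphi\in\Mat_{1,n}(\K)}\dim\varphi\calA\quad\text{and}\quad a':=\max_{y\in\K^n}\dim\calA y.$$

\begin{prop}\label{heavysing}
Let $V$ be a linear subspace of $\Mat_n(\K)$ with $\codim V\leq n-2$, and let $M$ be singular.
Assume that $a\geq a'$ for $\calA=V^\bot$, and that $\calA$ or $M\calA$ has a block of dimension $h\geq(n-1)/2$.
Then $M\in V^{(2)}$.
\end{prop}

\begin{proof}
Let $f,f'$ be linear maps. A column block of $f\calA f'$ is mapped injectively into some $\varphi\calA f'$ by composition with a linear form, and a row block is mapped injectively into some $f\calA y$ by evaluation.
Hence every block of $f\calA f'$ has dimension at most $a$. In particular $h\leq a$.

Choose $\varphi$ with $\dim\varphi\calA=a$. Set $X:=\Ker\varphi$, and let $Y$ be a hyperplane containing $\im M$.
Let $V_1\subset\Hom(X,Y)$ consist of the operators that extend to an element of $V$, and set $W_1:=\{Q\in\Hom(Y,X)\mid QM\in V\}$.
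If $P\in V_1$ is invertible with $P^{-1}\in W_1$, and $\widetilde P\in V$ extends $P$, then $M=\widetilde P\,(P^{-1}M)$.
It is thus enough to show that $(V_1,W_1)$ is solvable.

The elements of $V$ that vanish on $X$ are the $z\varphi$ with $\varphi\calA z=\{0\}$, and they form a space of dimension $n-a$.
The restrictions to $X$ of the elements of $V$ thus form a subspace of codimension $\codim V-a$ in $\Hom(X,\K^n)$, and so $\codim V_1\leq n-2-a$.

Next, $\calB:=W_1^\bot=\{(MA)_{|X}\mid A\in\calA\}$.
The image in $\calB$ of the given block is zero or lies in a block, and it has codimension at most $n-2-h$ in $\calB$.
All blocks of $\calB$ have dimension at most $a$.
After transposing $(V_1,W_1)$ if necessary, we therefore have a non-zero vector $u$ with
$$\dim\calB_u\leq a\quad\text{and}\quad\dim\calB-\dim\calB_u\leq n-2-h.$$
For the system $(V_1,W_1,\{0\},\{0\})$, this gives $v+\dim\calB_u<n-1$ and $v+w-\dim\calB_u\leq2(n-2-h)\leq n-3$.
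Lemma \ref{discount} applies, in dimension $n-1$.
\end{proof}

\section{The case of a finite field}\label{finite}

\subsection{Counting solutions}

Let $\K=\F_q$, and let $\chi$ be a non-trivial additive character of $\K$.
Fix $P_0\in\calV$ and $Q_0\in\calW$, and let $P$ be uniformly distributed in $\GL_n(\K)$. For $(A,B)\in\calA\times\calB$, set
$$\ell_{A,B}(P):=\tr\bigl(A(P-P_0)\bigr)+\tr\bigl(B(P^{-1}-Q_0)\bigr),\qquad\kappa(A,B):=\mathbb{E}\,\chi\bigl(\ell_{A,B}(P)\bigr).$$
By orthogonality of characters,
$$\Sigma:=\sum_{(A,B)\in\calA\times\calB}\kappa(A,B)=\#\calA\cdot\#\calB\cdot\Pr\bigl(P\in\calV,\ P^{-1}\in\calW\bigr).$$
It suffices to show that $\Sigma>0$. The zero pair contributes $1$. The \emph{contribution of the line} spanned by a non-zero pair $(A,B)$ is the real number
$$\sum_{t\neq0}\kappa(tA,tB)=q\Pr(\ell_{A,B}=0)-1.$$

The $\kappa(A,B)$ are normalized matrix Kloosterman sums, studied in \cite{FHLOS,ET}, and averaging over a unipotent subgroup is a standard way to estimate them.
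We need bounds that take the ranks of $A$ and $B$ into account and have explicit constants, so we prove them directly.
We write $\binom nm_q$ for the Gaussian binomial coefficient, which is at least $q^{m(n-m)}$.

\begin{lemme}\label{line}
Let $1\leq m\leq n/2$. If $A$ or $B$ has rank at least $m$, the line spanned by $(A,B)$ contributes at least $-4m\,q^{-m(n-m)}$.
\end{lemme}

\begin{proof}
By symmetry, let $\rk A\geq m$. Choose a subspace $F$ of codimension $m$ with $F+\im A=\K^n$.
Let $N$ be uniformly distributed among the matrices with $\im N\subset F\subset\Ker N$, independently of $P$.
Then $P(I_n+N)$ is uniform in $\GL_n(\K)$, and
$$\ell_{A,B}\bigl(P(I_n+N)\bigr)=\ell_{A,B}(P)+\tr\bigl((AP-P^{-1}B)N\bigr).$$
For fixed $P$, this is uniform in $\K$ unless $AP-P^{-1}B$ leaves $F$ invariant.
If $\rho$ is the probability of this last event, the line thus contributes at least $-\rho$.

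Condition on $G:=P(F)$. The induced isomorphisms $P_1:F\to G$ and $P_2:\K^n/F\to\K^n/G$ are independent and uniform.
The event reads $P_2\,\overline A\,P_1=\overline B$, where $\overline A:G\to\K^n/F$ and $\overline B:F\to\K^n/G$ are induced by $A$ and $B$.
If $\rk\overline A=j$, the left-hand side is uniform among the $\binom mj_q\binom{n-m}j_q\,\#\GL_j(\K)$ operators of rank $j$.

Now $\rk\overline A=j$ means that $G\cap A^{-1}(F)$ has codimension $j$ in $G$.
As $A^{-1}(F)$ has codimension $m$, exactly $q^{j^2}\binom mj_q\binom{n-m}j_q$ subspaces $G$ have this property. Hence
$$\rho\leq\binom nm_q^{-1}\sum_{j=0}^m\frac{q^{j^2}}{\#\GL_j(\K)}.$$
In this sum the term $j=0$ equals $1$, the term $j=1$ is at most $2$, and every term is less than $\prod_{i\geq1}(1-2^{-i})^{-1}<7/2$. The sum is therefore at most $4m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
Multiplication by a non-singular matrix preserves ranks, so by Lemma \ref{inverse} it suffices to prove that $(\calV,\calW)$ is solvable.
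Over $\F_q$, there are fewer than $q^c/(q-1)$ lines in $\calA\times\calB$, and Lemma \ref{line} gives $\Sigma>0$.

For fixed $n$, $m$ and codimensions, the statement is a first-order sentence in the language of rings.
It holds over each $\overline{\F_p}$, since the data are defined over a finite subfield with more than $4m$ elements.
By the Lefschetz principle, it holds over every algebraically closed field.
\end{proof}

\subsection{Pairs of small rank}

From now on $n\geq16$. When $\rk A=\rk B$, we set
$$\kappa_0(A,B):=\mathbb{E}\bigl(\chi(\ell_{A,B}(P))\,\one_{P(\im A)=\im B}\bigr).$$

\begin{lemme}\label{equalrank}
The modulus of $\kappa(A,B)-\kappa_0(A,B)$ is at most $2q^{2-2n}$ if $\rk A=\rk B=1$, and at most $2q^{7-3n}$ if $\rk A=\rk B=2$.
\end{lemme}

\begin{proof}
Let $r$ be the common rank. Take an $r$-dimensional subspace $F$ of $\K^n$ and independent linear forms $\psi_1,\dots,\psi_i$.
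We claim that the average of $\chi\bigl(\sum_l\psi_l(y_l)\bigr)$, over the tuples $(y_1,\dots,y_i)$ that are independent modulo $F$, has modulus at most
$$\beta_i:=\prod_{l=r}^{r+i-1}\frac{q^l}{q^n-q^l}.$$
The denominator is the number of tuples, so we must bound the sum by the numerator.
The sum over $y_i\notin F+\Vect(y_1,\dots,y_{i-1})$ is the opposite of the sum over $y_i=f+\sum_{l<i}t_ly_l$, with $f\in F$ and $t_l\in\K$.
Each of the $q^{r+i-1}$ choices of $f$ and the $t_l$ leaves, up to a factor of modulus $1$, a sum of the same kind for the independent forms $\psi_l+t_l\psi_i$ with $l<i$. The claim follows by induction.

Condition on $Z:=\im A\cap P^{-1}(\im B)$ and on $P_{|Z}$, and put $i:=r-\dim Z$.
The case $i=0$ accounts for $\kappa_0$.
Otherwise, extend a basis of $Z$ to one of $\im A$ by $x_1,\dots,x_i$, and a basis of $P(Z)$ to one of $\im B$ by $u_1,\dots,u_i$.
The vectors $Px_l$ are independent modulo $\im B$, and the vectors $P^{-1}u_l$ are independent modulo $\im A$.
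Every pair of such tuples arises from the same number of matrices $P$, as it prescribes $P$ injectively on a subspace of dimension $r+i$.
Moreover, $\ell_{A,B}(P)$ is a constant plus $\sum_l\psi_l(Px_l)+\sum_l\varphi_l(P^{-1}u_l)$, where $(\psi_l)$ and $(\varphi_l)$ are independent families.
The conditional expectation thus has modulus at most $\beta_i^2$.

For $r=1$, we have $\beta_1^2\leq2q^{2-2n}$.
For $r=2$, the case $i=1$ requires one of the $q+1$ lines of $\im A$ to be mapped into $\im B$, so the error is at most
$$(q+1)\,\frac{q^2-1}{q^n-1}\,\beta_1^2+\beta_2^2\leq2q^{7-3n}.\qedhere$$
\end{proof}

For subsets $\calS\subset\calA$ and $\calT\subset\calB$, let $\kappa(\calS,\calT)$ be the sum of $\kappa$ over $\calS\times\calT$.
A \emph{cone} is a subset that is stable under multiplication by non-zero scalars. If $\calS$ and $\calT$ are cones, then $\kappa(\calS,\calT)$ is real.

\begin{lemme}\label{rankone}
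\begin{enumerate}[(a)]
\item If $A$ and $B$ have rank $1$, then $|\kappa(A,B)|\leq2q^{1-n}$.
\item If $\calS$ and $\calT$ are cones of rank $1$ matrices, then $\kappa(\calS,\calT)\geq-1.01\,q^{-n}\,\#\calS\,\#\calT$.
\item If $\calA_0\subset\calA$ and $\calB_0\subset\calB$ are blocks of the same type, of dimension at most $n/2-1$, then
$\kappa(\calA_0\setminus\{0\},\calB_0\setminus\{0\})\geq-q^{-n/2}-2q^{-n}$.
\end{enumerate}
\end{lemme}

\begin{proof}
For non-zero $x$ and $u$, the event $Px\in\K u$ has probability $(q-1)/(q^n-1)$. With Lemma \ref{equalrank}, this gives (a).

Let $\calA_0\subset\calA_x$ and $\calB_0\subset\calB_u$ be non-zero subspaces.
The sum of $\kappa_0$ over $(\calA_0\setminus\{0\})\times(\calB_0\setminus\{0\})$ equals $\mathbb{E}\bigl((f-1)(g-1)\one_{Px\in\K u}\bigr)$, where
$$f:=\sum_{A\in\calA_0}\chi(\ell_{A,0}(P))\in\{0,\#\calA_0\},\qquad g:=\sum_{B\in\calB_0}\chi(\ell_{0,B}(P))\in\{0,\#\calB_0\}.$$
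Consequently, $\kappa(\calA_0\setminus\{0\},\calB_0\setminus\{0\})$ is at least
$$-\frac{q-1}{q^n-1}\bigl(\max(\#\calA_0,\#\calB_0)-1\bigr)-2q^{2-2n}(\#\calA_0-1)(\#\calB_0-1).$$
Taking lines for $\calA_0$ and $\calB_0$ and summing gives (b).
The same bound gives (c) for column blocks, and transposition gives it for row blocks.
\end{proof}

\subsection{The rank 1 matrices of a small space}

Set $\eps:=q^{(8-n)/6}$, and call a block \emph{big} if its dimension exceeds $n/3$.

\begin{lemme}\label{blocks}
Let $\calA$ be a linear subspace of $\Mat_n(\K)$ with $\dim\calA\leq n-2$, and let $M\in\Mat_n(\K)$.
\begin{enumerate}[(a)]
\item If $\calA$ has a big block of one type and $M\calA$ has a big block of the other type, then each is the only big block of its type in its space.
\item $\calA$ has at most $q+1$ big blocks.
\item At most $4\eps q^{n/2}$ rank $1$ matrices of $\calA$ lie in no big block.
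\end{enumerate}
\end{lemme}

\begin{proof}
(a) Otherwise, there are a direct sum $\calA'$ of $j$ big blocks of $\calA$ of one type and a direct sum $\calB'$ of $l$ big blocks of $M\calA$ of the other type, with $\{j,l\}=\{1,2\}$.
Then $\dim(M\calA'\cap\calB')\leq jl=2$.
Since $\calA/\calA'$ maps onto $M\calA/M\calA'$, we get the contradiction
$$\dim\calA\geq\dim\calA'+\dim\calB'-2>n-2.$$

(b) If both types occur, then (a) with $M=I_n$ shows that there are exactly two big blocks.
Otherwise, say that they are all column blocks. Three big blocks $\calA_x$ with independent vectors $x$ would span a space of dimension greater than $n$.
The relevant lines $\K x$ therefore lie in a plane.

(c) Let $\nu$ be the number of those matrices. We may assume that $\nu>\tau:=2(q+1)q^{n/3}$.
Among them, choose $A_1,A_2,A_3$ successively, with independent images and independent row spaces.
Each choice must avoid at most $q+1$ column blocks and $q+1$ row blocks, so there are at least $(\nu-\tau)^3$ such triples.

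The sum $A_1+A_2+A_3$ is a rank $3$ matrix of $\calA$, and together with the three lines $\im A_i$ it determines the triple.
A given sum thus arises at most $q^3(q+1)(q^2+q+1)\leq\frac{21}8q^6$ times. Hence
$$\nu\leq\tau+\Bigl(\frac{21}8\,q^{n+4}\Bigr)^{1/3}\leq\bigl(3q^{-1/3}+1.4\bigr)\,q^{(n+4)/3}\leq4\eps q^{n/2}.\qedhere$$
\end{proof}

\subsection{When there is no large block}

\begin{prop}\label{light}
Assume that $n\geq50$, or that $q\geq16$ and $n\geq16$.
Assume that $\dim\calA\leq n-2$, that $\calB=M\calA$ for some $M\in\Mat_n(\K)$, and that all the blocks of $\calA$ and $\calB$ have dimension at most $n/2-1$.
Then $(\calV,\calW)$ is solvable.
\end{prop}

\begin{proof}
We have $\eps\leq2^{-5}$, and $\eps\leq2^{-7}$ if $q=2$. Note also that $\eps^3=q^{4-n/2}$.

We partition the rank $1$ matrices of $\calA$ into cones.
Each big block, with $0$ removed, gives a \emph{piece}. If there are big blocks of both types, there are only two, and we remove their intersection (at most a line) from one of the pieces.
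The other rank $1$ matrices form the \emph{remainder}.
By Lemma \ref{blocks}, the pieces have at most $(q+1)q^{n/2-1}\leq\frac32q^{n/2}$ elements in total, and the remainder has at most $4\eps q^{n/2}$.
In particular, $\calA$ contains at most $2q^{n/2}$ matrices of rank at most $1$.
We do the same with $\calB$, and we sort the non-zero pairs $(A,B)$ by their ranks.

\begin{itemize}
\item \emph{One rank is at least $3$.}
There are at most $q^{2n-4}$ lines. By Lemma \ref{line}, they contribute at least $-12q^{5-n}$ in total.

\item \emph{One rank is $2$ and the other is at most $1$.}
There are at most $4q^{n/2}q^{n-2}$ lines. By Lemma \ref{line}, they contribute at least $-32q^{2-n/2}$.

\item \emph{One rank is $1$ and the other is $0$.}
There are at most $4q^{n/2}$ lines. By Lemma \ref{line}, they contribute at least $-16q^{1-n/2}$.

\item \emph{Both ranks are $2$.}
On each line,
$$\sum_{t\neq0}\kappa_0(tA,tB)=\mathbb{E}\bigl((q\,\one_{\ell_{A,B}=0}-1)\,\one_{P(\im A)=\im B}\bigr)\geq-\binom n2_q^{-1}.$$
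By Lemma \ref{equalrank}, these pairs contribute at least
$$-\frac{(q^{n-2}-1)^2}{q-1}\binom n2_q^{-1}-2q^{3-n}\geq-\frac{q^2-1}{q^3}-2q^{3-n}.$$

\item \emph{Both ranks are $1$.}
By Lemma \ref{rankone}(b), the pairs that involve a remainder contribute at least $-1.01\,(12\eps+16\eps^2)$.

By Lemma \ref{blocks}(a), there are at most two ways to choose a piece of $\calA$ and a piece of $\calB$ of opposite types.
By Lemma \ref{rankone}(b), they contribute at least $-2.02\,q^{-2}$ in total.

For two pieces of the same type, we use Lemma \ref{rankone}(c). The removed lines account for at most $2q^{n/2}$ pairs, to which Lemma \ref{rankone}(a) applies.
Two such pieces thus contribute at least $-q^{-n/2}-2q^{-n}-4q^{1-n/2}\geq-5q^{1-n/2}$.
There are at most $(q+1)^2$ choices, for a total of at least $-6\eps^3$.
\end{itemize}

Since $12q^{5-n}+2q^{3-n}+32q^{2-n/2}+16q^{1-n/2}\leq11\eps^3$, we obtain
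\begin{align*}
\Sigma&\geq1-\frac{q^2-1}{q^3}-\frac{2.02}{q^2}-1.01\,(12\eps+16\eps^2)-17\eps^3\\
&\geq1-\frac{q^2-1}{q^3}-\frac{2.02}{q^2}-13\eps.
\end{align*}
For $q=2$, this is at least $0.12-\frac{13}{128}>0$.
For $q\geq3$, it is at least $1-\frac8{27}-\frac{2.02}9-\frac{13}{32}>0$.
\end{proof}

\subsection{Completing the proofs of Theorems \ref{main} and \ref{affine}}

Let $\calV$ be an affine subspace with $\codim\calV\leq n-2$. Let $M\in\Mat_n(\K)$, and assume that $M$ is non-singular or that $\calV$ is linear.
Section \ref{large} settles the case $\#\K>n$.
By \eqref{H}, we may therefore assume that $\K=\F_q$, with $n\geq50$ or $16\leq q\leq n$.

Transposing both $\calV$ and $M$ leaves the problem unchanged and exchanges the invariants $a$ and $a'$ of $\calA=V^\bot$, so we may assume that $a\geq a'$.
Set $\calW:=\{Q\mid QM\in\calV\}$, so that $\calB=M\calA$. By Lemma \ref{inverse}, $M\in\calV^{(2)}$ whenever $(\calV,\calW)$ is solvable.

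If all the blocks of $\calA$ and $\calB$ have dimension at most $n/2-1$, Proposition \ref{light} applies.
Otherwise, one of them has dimension at least $(n-1)/2$.
If $M$ is non-singular, multiplication by $M$ matches the blocks of $\calA$ with those of $\calB$ and preserves type and dimension, so Proposition \ref{heavyinv} applies.
If $M$ is singular, Proposition \ref{heavysing} applies.
In all cases $M\in\calV^{(2)}$. \qed

\end{document}
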